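\documentclass[10pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\lk}{\mathrm{lk}(\rho)}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title[The complex property via one projection]{The complex property of the boundary operator via one orthogonal projection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Bartmann and Keller: on a weighted, possibly non-locally finite simplicial complex, $\partial\partial=0$ holds in $\ell^2$ at a simplex if and only if all components of its link are recurrent. Both implications follow from the fact that the gradient of a hitting probability is an orthogonal projection. The proof starts from the random walk definition of recurrence and uses no recurrence criterion.
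\end{abstract}
\maketitle

\section{Introduction}
On a weighted simplicial complex, the coboundary operator satisfies $\delta\delta=0$ and has the boundary operator $\partial$ as its formal adjoint. To deduce the \emph{complex property}
\[\partial\partial=0\]
one has to rearrange a double sum, which need not be legitimate on an infinite complex. Parzanchevski and Rosenthal \cite[Section~3.1]{PR} noticed that the identity can fail at the empty simplex, and Bartmann and Keller \cite[Example~2.5]{BK1} gave an example in higher degree.

In \cite[Theorem~4.1]{BK2}, Bartmann and Keller showed that the identity holds in $\ell^2$ at a simplex $\rho$ exactly when all components of the link of $\rho$ are recurrent. Their proof, the only one we know of, passes to the Laplacian and the energy form of the link by a five-part localization lemma, in the tradition of Garland \cite{Garland}. It then takes a different characterization of recurrence from \cite[Theorem~6.1]{KLW} for each implication. Recurrence provides cut-off functions of small energy, which are patched together over the components. Transience provides a function of finite energy whose Laplacian is summable with non-zero sum.

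In this note, we replace both characterizations by one application of Pythagoras' theorem. Let $h$ be the probability that the random walk on the link visits a given vertex. Its gradient $\nabla h$, viewed as a form on the complex, is an orthogonal projection. If $\nabla h=0$, then the component of that vertex contributes nothing to $\partial\partial\omega(\rho)$. Otherwise, $\nabla h$ is itself a counterexample, since
\[m(\rho)\,\partial\partial\nabla h(\rho)=\|\nabla h\|^2.\]
Besides elementary Hilbert space geometry, we only need the Markov property and dominated convergence. In particular, neither the theory of functions of finite energy nor the equivalence of probabilistic and analytic recurrence is required.

The ingredients are classical. Hitting probabilities are voltages in electrical networks, see \cite{DS}, and the description of currents by stars and orthogonal projections is taken from \cite{BLPS} and \cite[Chapters~2 and~9]{LP}. On the link, the theorem is a form of T.~Lyons' flow criterion for transience \cite{Lyons}. For locally summable graphs, such a criterion and the construction of the potential by exhaustion can be found in \cite[Theorem~3.9 and Section~3.1]{AFS}. Working on the link, and testing with the coboundary of a potential, are ideas of \cite{BK2}. Our contribution is to arrange these ideas into one direct argument, which does not rely on any of the cited results.

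Section~2 fixes the notation. Section~3 contains the only lemma, and Section~4 derives the theorem from it. In Section~5 we recover the version for Neumann boundary conditions, \cite[Theorem~4.2]{BK2}.

\section{Complexes and link graphs}
In this section, we recall the setting of \cite{BK2}.

\subsection{Boundary operators on simplicial complexes}
Let $\hat\Sigma$ be a family of finite subsets of a set $X$ which is closed under taking subsets, and let $m\colon\hat\Sigma\to(0,\infty)$. Put $\Sigma=\hat\Sigma$ if the vertices have finite total weight, and $\Sigma=\hat\Sigma\setminus\{\varnothing\}$ if not. For $\tau,\sigma\in\Sigma$, both $\tau\prec\sigma$ and $\sigma\succ\tau$ mean that $\sigma$ is a \emph{coface} of $\tau$, i.e., arises from $\tau$ by adding one vertex. Throughout, $m$ is \emph{locally summable}, that is,
\[\sum_{\sigma\succ\tau}m(\sigma)<\infty\qquad\text{for all }\tau\in\Sigma.\]
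We fix signs $\theta(\tau,\sigma)\in\{\pm1\}$ for $\tau\prec\sigma$ and define the \emph{coboundary} and the \emph{boundary} of $\omega\colon\Sigma\to\mathbb C$ by
\[\delta\omega(\sigma)=\sum_{\tau\prec\sigma}\theta(\tau,\sigma)\omega(\tau),\qquad
\partial\omega(\tau)=\frac1{m(\tau)}\sum_{\sigma\succ\tau}m(\sigma)\theta(\tau,\sigma)\omega(\sigma).\]
The signs are required to satisfy $\delta\delta=0$. The domain $D(\partial)$ consists of those $\omega$ for which the second sum converges absolutely for every $\tau\in\Sigma$, and
\[D(\partial\partial)=\{\omega\in D(\partial)\mid\partial\omega\in D(\partial)\}.\]
We write $\ell^2=\ell^2(\Sigma,m)$, with inner product $\langle\omega,\eta\rangle=\sum_\Sigma m\omega\overline\eta$ and norm $\|\cdot\|$. Local summability and the Cauchy--Schwarz inequality give $\ell^2\subseteq D(\partial)$.

\subsection{Random walks on links}
Fix $\rho\in\Sigma$ and abbreviate $v\rho=\rho\cup\{v\}$ and $vw\rho=\rho\cup\{v,w\}$. The \emph{link}
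\[\lk=\{v\in X\setminus\rho\mid v\rho\in\Sigma\}\]
is countable by local summability. For $v,w\in\lk$, write $v\sim w$ if $v\ne w$ and $vw\rho\in\Sigma$. The \emph{link graph} has the weights $b_\rho(v,w)=m(vw\rho)$ if $v\sim w$, and $b_\rho(v,w)=0$ otherwise. The cofaces of $v\rho$ are exactly the simplices $vw\rho$ with $w\sim v$, so $\deg(v)=\sum_wb_\rho(v,w)$ is finite.

Let $\PP_v$ be the law of the Markov chain $(Y_k)$ which starts in $Y_0=v$ and jumps from $x$ to $y$ with probability $b_\rho(x,y)/\deg(x)$. At an isolated vertex the chain stays put. A connected component $C$ of $b_\rho$ is \emph{recurrent} if
\[\PP_v(Y_k=o\text{ for some }k>0)=1\qquad\text{for all }v,o\in C.\]
Conditioning on the first step shows that $k>0$ may be replaced by $k\geq0$ in this definition.

\section{Localization and projection}
In this section, we express $\partial\partial\omega(\rho)$ by inner products and identify the gradient of a hitting probability as a projection.

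For $v\in\lk$, define the \emph{star}
\[e_v=\theta(\rho,v\rho)\,\delta1_{v\rho}.\]
It takes values $\pm1$ on the cofaces of $v\rho$ and vanishes elsewhere, so $e_v\in\ell^2$. For $\omega\in\ell^2$, the definition of $\partial$ reads
\begin{equation}\label{one}
\langle\omega,e_v\rangle=m(v\rho)\theta(\rho,v\rho)\,\partial\omega(v\rho).
\end{equation}
Hence, for $\omega\in D(\partial\partial)\cap\ell^2$, we have the absolutely convergent sum
\begin{equation}\label{two}
m(\rho)\,\partial\partial\omega(\rho)=\sum_{v\in\lk}\langle\omega,e_v\rangle.
\end{equation}

The \emph{gradient} of $f\colon\lk\to\mathbb R$ is the pointwise sum $\nabla f=\sum_vf(v)e_v$. It is supported on the simplices $\sigma=vw\rho$ with $v\sim w$. At such a simplex only the stars $e_v$ and $e_w$ are non-zero, and $e_v(\sigma)+e_w(\sigma)=\delta\delta1_\rho(\sigma)=0$. Thus,
\begin{equation}\label{grad}
\nabla f(vw\rho)=\big(f(v)-f(w)\big)\,e_v(vw\rho).
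\end{equation}

\begin{lemma}[Projection lemma]\label{projection}
Let $o\in\lk$ and
\[h(v)=\PP_v(Y_k=o\text{ for some }k\geq0),\qquad v\in\lk.\]
Then $\nabla h$ belongs to $D(\partial\partial)\cap\ell^2$ and is orthogonal to $e_v$ for all $v\neq o$. Moreover, for all $\omega\in D(\partial\partial)\cap\ell^2$,
\begin{equation}\label{key}
\langle\omega,\nabla h\rangle=\sum_{v\in\lk}h(v)\langle\omega,e_v\rangle.
\end{equation}
\end{lemma}

\begin{proof}
Choose finite sets $K_n$ increasing to $\lk\setminus\{o\}$. Let $h_n(v)$ be the $\PP_v$-probability that $Y_k=o$ and $Y_0,\ldots,Y_{k-1}\in K_n$ for some $k\geq0$. Then $h_n(o)=1$, $h_n$ vanishes outside $K_n\cup\{o\}$, and $0\leq h_n\nearrow h\leq1$. For $v\in K_n$, equation \eqref{grad} and conditioning on the first step give
\[\langle\nabla h_n,e_v\rangle=\sum_wb_\rho(v,w)\big(h_n(v)-h_n(w)\big)=0.\]
So, with $E_n=\operatorname{span}\{e_v\mid v\in K_n\}$, we have $\nabla h_n\perp E_n$ and $\nabla h_n\in e_o+E_n$. In other words, $\nabla h_n$ is the orthogonal projection of $e_o$ onto $E_n^\perp$. For $l\geq n$, we have $\nabla h_n-\nabla h_l\in E_l$, and Pythagoras' theorem yields
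\[\|\nabla h_n-\nabla h_l\|^2=\|\nabla h_n\|^2-\|\nabla h_l\|^2.\]
Hence the norms decrease and $(\nabla h_n)$ is a Cauchy sequence in $\ell^2$. Its limit is its pointwise limit $\nabla h$, which is therefore in $\ell^2$ and orthogonal to every $E_n$. Equation \eqref{key} holds for $h_n$ by linearity and passes to $h$ by dominated convergence, as the sum in \eqref{two} converges absolutely.

It remains to check that $\sum_{\tau\succ\rho'}m(\tau)|\partial\nabla h(\tau)|<\infty$ for all $\rho'\in\Sigma$. All terms vanish unless $|\rho'|=|\rho|$. If $\rho'=\rho$, then only $\tau=o\rho$ contributes, by \eqref{one} and the orthogonality just shown. Otherwise, pick $v\in\rho'\setminus\rho$. Every $\sigma\supseteq\rho'$ in the support of $\nabla h$ is a coface of $v\rho$, and there are two $\tau$ with $\rho'\prec\tau\prec\sigma$. Since $|\nabla h|\leq1$ by \eqref{grad},
\[\sum_{\tau\succ\rho'}m(\tau)|\partial\nabla h(\tau)|
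\leq\sum_{\tau\succ\rho'}\sum_{\sigma\succ\tau}m(\sigma)|\nabla h(\sigma)|
\leq2\sum_{\sigma\succ v\rho}m(\sigma)<\infty,\]
where the last sum is empty if $v\rho\notin\Sigma$.
\end{proof}

\section{Characterization of $\partial\partial=0$}
We now obtain the main result of \cite{BK2} by comparing \eqref{two} with \eqref{key}.

\begin{theorem}[Bartmann--Keller]\label{main}
For every $\rho\in\Sigma$, the following statements are equivalent:
\begin{itemize}
\item[(i)] Every $\omega\in D(\partial\partial)\cap\ell^2$ satisfies $\partial\partial\omega(\rho)=0$.
\item[(ii)] Every connected component of the link graph $b_\rho$ is recurrent.
\end{itemize}
\end{theorem}

\begin{proof}
Let $C$ be any component, let $o\in C$, and let $h$ be as in Lemma~\ref{projection}.

(ii) $\Rightarrow$ (i): By recurrence $h=1_C$, so $\nabla h=0$ by \eqref{grad}. Thus, \eqref{key} says that $\sum_{v\in C}\langle\omega,e_v\rangle=0$. Summing over all components, we get $\partial\partial\omega(\rho)=0$ from \eqref{two}.

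(i) $\Rightarrow$ (ii): By the lemma we may take $\omega=\nabla h$ in \eqref{key} and \eqref{two}, and in both sums only the term $v=o$ remains. Therefore,
\begin{equation}\label{defect}
\|\nabla h\|^2=\langle\nabla h,e_o\rangle=m(\rho)\,\partial\partial\nabla h(\rho).
\end{equation}
Now (i) gives $\nabla h=0$. By \eqref{grad}, $h$ is constant on $C$, with value $h(o)=1$. As $o\in C$ was arbitrary, $C$ is recurrent.
\end{proof}

\begin{remark}
Equation \eqref{defect} holds without assuming (i). Evaluating its middle term by \eqref{grad} shows that the failure of the complex property is measured by an escape probability:
\[m(\rho)\,\partial\partial\nabla h(\rho)=\sum_wb_\rho(o,w)\big(1-h(w)\big)=\deg(o)\,\PP_o(Y_k\ne o\text{ for all }k>0).\]
\end{remark}

\begin{remark}
To see the relation to \cite{Lyons}, put $j(v,w)=b_\rho(v,w)e_v(vw\rho)\omega(vw\rho)$ for $v\sim w$. If $\omega\in\ell^2$, then $j$ is a flow of finite energy on the link with divergence $\langle\omega,e_v\rangle$ at $v$. The sum in \eqref{two} is its total divergence.
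\end{remark}

\section{Application to Neumann boundary conditions}
In this section, we show that the same form $\nabla h$ also yields the second characterization in \cite{BK2}. Let $\partial_N$ be the restriction of $\partial$ to
\[D(\partial_N)=\{\omega\in\ell^2\mid\partial\omega\in\ell^2\}\subseteq D(\partial\partial)\cap\ell^2.\]
The complex is \emph{locally balanced} if for every $\rho\in\Sigma$ there is $c_\rho<\infty$ such that $m(\sigma)\leq c_\rho\,m(\sigma\setminus\{x\})$ for all $x\in\rho$ and all $\sigma=vw\rho$ with $v\sim w$ in $\lk$. The estimate in the following proof is the one used for \cite[Theorem~4.2]{BK2}.

\begin{theorem}[Bartmann--Keller]
On a locally balanced complex, the following statements are equivalent:
\begin{itemize}
\item[(i)] $\partial\partial_N=0$.
\item[(ii)] For all $\rho\in\Sigma$, every connected component of $b_\rho$ is recurrent.
\end{itemize}
\end{theorem}

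\begin{proof}
Theorem~\ref{main} shows that (ii) implies (i). For the converse, take any $\rho$, $o$ and $h$ as in Lemma~\ref{projection}. It suffices to show $\partial\nabla h\in\ell^2$, since then (i) and \eqref{defect} give $\nabla h=0$, and recurrence follows as before.

Among the cofaces of $\rho$, only $o\rho$ can lie in the support of $\partial\nabla h$. Every other $\tau$ in this support has the form $\sigma\setminus\{x\}$ with $\sigma=vw\rho$ and $x\in\rho$, and $\sigma=\tau\cup\rho$ is its only coface in the support of $\nabla h$. Hence,
\[m(\tau)|\partial\nabla h(\tau)|^2=\frac{m(\sigma)^2}{m(\tau)}|\nabla h(\sigma)|^2\leq c_\rho\,m(\sigma)|\nabla h(\sigma)|^2.\]
Each $\sigma$ occurs for at most $|\rho|$ simplices $\tau$, so these terms add up to at most $c_\rho|\rho|\,\|\nabla h\|^2<\infty$.
\end{proof}

\end{document}
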